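\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\theoremstyle{repeat}
\newtheorem*{repeated}{Repeat}

\newcommand\cc{\mathcal{C}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\op{\mathrm{op}}
\newcommand\Eq{\operatorname{Eq}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\nf}{\mathop{\mathpalette\Ind{}}\nolimits}

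\subjclass{18C35 (Primary), 03C45, 03C48, 18E13 (Secondary)}
\keywords{locally presentable category; cokernel pair; simple independence; NSOP$_1$-like independence; Goursat category; Mal'tsev category}

\begin{document}
\title{Unstable independence from cokernel pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a left-cancellable class $\cm$ of monomorphisms in a locally presentable category carries an NSOP$_1$-like independence relation. If there is one, it consists of the squares that induce a morphism from $\cm$ between cokernel pairs. The construction also works without left-cancellability, but its converse does not. It contains the construction by pullback squares of M.~Kamsma and J.~Rosick\'y. We show that their theorem needs neither finite presentability nor the condition on diagonal squares, which answers a question of theirs, and that its hypotheses force $\cm$ to be the class of regular monomorphisms. In a coregular locally finitely presentable category, stable and simple independence correspond to the opposite category being Mal'tsev and Goursat, respectively.
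\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Stable, simple and NSOP$_1$ theories can each be recognised by an independence relation. It comes from forking in the first two cases \cite{Sh, KP} and from Kim-forking in the third \cite{KaR}. The axioms of these relations make sense for a class of commuting squares in an accessible category \cite{LRV, K, K1}, so one can try to construct independence from categorical data alone. The usual data are a locally presentable category $\ck$ and a class $\cm$ of monomorphisms. The relation is to live on the subcategory $\ck_\cm$ whose morphisms are those in $\cm$.

M.~Lieberman, J.~Rosick\'y and S.~Vasey \cite{LRV, LRV1} use the \emph{$\cm$-effective} squares, those for which the morphism out of the pushout is in $\cm$. These satisfy uniqueness, so they can only give stable independence. For the unstable case, M.~Kamsma and J.~Rosick\'y use pullback squares. Their main theorem \cite[Theorem 1.1]{KR} states that pullback squares are NSOP$_1$-like when $\ck$ is locally finitely presentable and $\cm$ is cubic, continuous and accessible. Being cubic consists of some closure properties, summarised by the word \emph{squared}, and two requirements on the colimit of three pullback squares arranged as a corner of a cube. The new edges of the cube must be in $\cm$, and its diagonal square must be a pullback. They ask whether the second requirement follows from the rest \cite[Question 3.10]{KR}.

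That theorem is a sufficient condition concerning one candidate relation, and there are categories whose NSOP$_1$-like independence consists neither of the effective squares nor of the pullback squares (Example \ref{feq}). In this paper we identify a candidate that is correct for every left-cancellable class. We call a square in $\ck_\cm$, as on the left below, a \emph{cokernel square} if the induced morphism between cokernel pairs, on the right, is in $\cm$.
\[
\vcenter{\xymatrix@=1.2pc{ A \ar[r] & N \\ M \ar[u] \ar[r] & B \ar[u] }}
\qquad\qquad
A \sqcup_M A \longrightarrow N \sqcup_B N
\]
In words: two copies of $A$ that are freely amalgamated over $B$ are already freely amalgamated over $M$. The class $\cm$ is \emph{cokernel cubic} if it is coherent, pushouts of spans in $\cm$ lie in $\cm$, and so do the colimits of corners of cokernel squares (Definition \ref{cokernel-cubic}). Nothing is required of pullbacks or of diagonal squares.

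\textbf{Main results.}
Throughout, a class of monomorphisms is assumed to contain the isomorphisms and to be closed under composition. The first theorem is the construction.
\begin{theo}\label{construction}
Let $\ck$ be a locally presentable category and let $\cm$ be a cokernel cubic, continuous and accessible class of monomorphisms. Then the cokernel squares form an NSOP$_1$-like independence relation on $\ck_\cm$.
\end{theo}
Recall that $\cm$ is \emph{left-cancellable} if $gf \in \cm$ implies $f \in \cm$. The classes of all monomorphisms, of strong monomorphisms and of pure monomorphisms are examples. For such classes every hypothesis of Theorem \ref{construction} is necessary.
\begin{theo}\label{characterisation}
Let $\ck$ be a locally presentable category and let $\cm$ be a left-cancellable class of monomorphisms. Then $\ck_\cm$ has an NSOP$_1$-like independence relation if and only if $\cm$ is cokernel cubic, continuous and accessible. In that case the relation consists of the cokernel squares.
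\end{theo}
Example \ref{not-cancellable} shows that left-cancellability cannot be omitted. It turns out to be automatic in the setting of \cite[Theorem 1.1]{KR}, and that theorem takes the following sharp form.
\begin{theo}\label{pullbacks}
Let $\ck$ be a locally presentable category and let $\cm$ be a squared, continuous and accessible class of monomorphisms. Then $\cm$ is the class of all regular monomorphisms, and the following are equivalent:
\begin{enumerate}
\item the pullback squares form an NSOP$_1$-like independence relation on $\ck_\cm$,
\item $\cm$ is cubic,
\item every horn of pullback squares has a cocone in $\ck_\cm$.
\end{enumerate}
\end{theo}
The positive answer to \cite[Question 3.10]{KR} needs neither continuity nor accessibility, see Proposition \ref{diagonal}. When $\cm$ is closed under arbitrary pushouts, the three-dimensional condition can be replaced by a two-dimensional one, and base monotonicity is automatic.
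\begin{theo}\label{simple}
Let $\ck$ be a locally presentable category and let $\cm$ be a left-cancellable, continuous and accessible class of monomorphisms that is closed under pushouts. The following are equivalent:
\begin{enumerate}
\item $\ck_\cm$ has an NSOP$_1$-like independence relation,
\item $\ck_\cm$ has a simple independence relation,
\item the class of cokernel squares is symmetric.
\end{enumerate}
\end{theo}
This matches the stability hierarchy with the hierarchy of congruence permutability.
\begin{coro}\label{goursat}
Let $\ck$ be a coregular locally presentable category whose class $\cm$ of regular monomorphisms is continuous (as it is when $\ck$ is locally finitely presentable).
\begin{enumerate}
\item $\ck_\cm$ has a simple, equivalently an NSOP$_1$-like, independence relation if and only if $\ck^\op$ is a Goursat category.
\item $\ck_\cm$ has a stable independence relation if and only if $\ck^\op$ is a Mal'tsev category.
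\end{enumerate}
\end{coro}

Testing independence against freely amalgamated copies is modelled on Kim-dividing \cite{KaR}, in particular on S.~Mutchnik's version relative to a stationary independence relation \cite{Mu}. There the test uses an infinite sequence, whereas here two copies suffice. Cokernel squares of regular monomorphisms are dual to the Goursat pushouts of M.~Gran and D.~Rodelo \cite{GR}, whose work we use for Corollary \ref{goursat}. That there is at most one relation in Theorem \ref{characterisation} already follows from \cite{K1} and \cite[Theorem 6.1]{KR}. What is new is the formula for it and the criterion for its existence. Our methods rely on pushouts, and we do not improve the results of \cite{KR} on locally multipresentable categories (see Question \ref{multi}).

\section{Independence relations and classes of monomorphisms}
We use the definitions of \cite[Sections 2 and 3]{KR}, which we recall in a compact notation. The square displayed in the introduction is written $(M;A,B;N)$, and its \emph{transpose} is $(M;B,A;N)$. A \emph{horn} is a commuting diagram
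\[
\xymatrix@R=1.2pc{
N_1 & N_2 & N_3\\
A\ar[u]\ar[ur] & B\ar[ul]\ar[ur] & C\ar[ul]\ar[u]\\
& M\ar[ul]\ar[u]\ar[ur] &
}
\]
Its \emph{vertices} are $A,B,C$ and its \emph{faces} are the squares $(M;A,B;N_1)$, $(M;A,C;N_2)$ and $(M;B,C;N_3)$. A cocone with apex $N$ completes the horn to a cube, whose \emph{diagonal square} is $(M;A,N_3;N)$.

\begin{defi}
An \emph{independence relation} $\nf$ on a category $\cc$ is a class of commuting squares. We write $A \nf_M^N B$ when $(M;A,B;N)$ belongs to it. It is \emph{basic} if it has the following five properties.
\begin{description}
\item[Invariance] It is closed under isomorphism of squares, and for each $N \to N'$ we have $A \nf_M^N B$ if and only if $A \nf_M^{N'} B$.
\item[Monotonicity] If $A \nf_M^N B$ and $M \to B$ factors as $M \to B' \to B$, then $A \nf_M^N B'$.
\item[Transitivity] If $A \nf_M^N B$ and $N \nf_B^{N'} D$, then $A \nf_M^{N'} D$.
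\item[Symmetry] It is closed under transposition.
\item[Existence] Every span has a completion to an independent square.
\end{description}
For a basic relation, each square $(M;A,B;N)$ with $M \to A$ or $M \to B$ invertible is independent \cite[Lemma 3.12]{LRV}. So there is a subcategory $\cc_{\nf}$ of the arrow category $\cc^2$ whose morphisms from $M \to A$ to $B \to N$ are the independent squares $(M;A,B;N)$. The remaining properties are these.
\begin{description}
\item[Accessibility] $\cc_{\nf}$ is an accessible category.
\item[Union] $\cc_{\nf}$ has directed colimits, and $\cc_{\nf} \to \cc^2$ preserves them.
\item[$3$-amalgamation] Every horn with independent faces has a cocone with an independent diagonal square.
\item[Base monotonicity] If $A \nf_M^N D$ and $M \to D$ factors as $M \to B \to D$, then there are $A \to A' \leftarrow B$ and $A' \to N' \leftarrow N$, commuting with the given morphisms, such that $A' \nf_B^{N'} D$.
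\item[Uniqueness] Any two independent completions $N$ and $N'$ of a span $A \leftarrow M \to B$ admit morphisms to a common object that agree on $A$ and on $B$.
\end{description}
A basic relation is \emph{NSOP$_1$-like} if it satisfies accessibility, union and $3$-amalgamation. It is \emph{simple} if it also satisfies base monotonicity, and \emph{stable} if it moreover satisfies uniqueness.
\end{defi}

Limits and colimits are taken in $\ck$ unless we say otherwise.

\begin{defi}
Consider the following conditions on a class $\cm$ of monomorphisms in $\ck$.
\begin{itemize}
\item[(A1)] \emph{Coherence}: if $g$ and $gf$ are in $\cm$, then so is $f$.
\item[(A2)] The pushout square of a span in $\cm$ lies in $\cm$.
\item[(A3)] The pullback square of a cospan in $\cm$ lies in $\cm$.
\item[(A4)] The pushout square of a span in $\cm$ is a pullback.
\end{itemize}
The class is \emph{coherently amalgamable} if (A1) and (A2) hold, and \emph{squared} if all four hold. A squared class is \emph{cubic} if for each horn of pullback squares in $\ck_\cm$, with colimit $N$, the morphisms $N_i \to N$ are in $\cm$ and the diagonal square is a pullback. The class is \emph{continuous} if $\ck_\cm$ is closed under directed colimits in $\ck$, and \emph{accessible} if $\ck_\cm$ is accessible. It is \emph{closed under pushouts} if the pushout of a member of $\cm$ along any morphism of $\ck$ is in $\cm$. A square $(M;A,B;N)$ in $\ck_\cm$ is \emph{$\cm$-effective} if $A \sqcup_M B \to N$ is in $\cm$.
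\end{defi}

\begin{rem}\label{elementary}
We use the following observations repeatedly.
\begin{enumerate}
\item Let $\cm$ be coherently amalgamable and let $M \to A \to A'$ and $M \to B \to B'$ be in $\cm$. Then $A \sqcup_M B \to A' \sqcup_M B'$ is in $\cm$, by two applications of (A2).
\item A left-cancellable class is coherent and contains every split monomorphism. If a diagram has a cocone in $\ck_\cm$, then the coprojections to its colimit in $\ck$ belong to such a class.
\item If $\cm$ is coherent and continuous, an object that is $\kappa$-presentable in $\ck$ is $\kappa$-presentable in $\ck_\cm$.
\end{enumerate}
\end{rem}

\begin{fact}\label{accessible-facts}
\begin{enumerate}
\item \emph{\cite[Theorem 2.19]{AR}} For every accessible functor there are arbitrarily large regular cardinals $\kappa$ such that its domain and codomain are $\kappa$-accessible and it preserves $\kappa$-directed colimits and $\kappa$-presentable objects.
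\item \emph{\cite[Theorem 5.1.6]{MP}} Pseudopullbacks and inverters formed from accessible categories and accessible functors are accessible.
\item \emph{\cite[Proposition 1.16]{AR}} A colimit of a $\kappa$-small diagram of $\kappa$-presentable objects is $\kappa$-presentable.
\end{enumerate}
\end{fact}

\section{NSOP$_1$-like independence}\label{sec:construction}
In this section $\cm$ is a coherently amalgamable class of monomorphisms in $\ck$. Apart from Proposition \ref{union-accessibility} and Theorem \ref{construction}, the results use only that $\ck$ has finite colimits.

\begin{defi}
Let $Q \colon \ck^2 \to \ck$ be the functor sending $M \to A$ to $A \sqcup_M A$. It sends a square $(M;A,B;N)$ to a morphism
\[
A \sqcup_M A \to N \sqcup_B N,
\]
which we call the \emph{comparison} of the square. A \emph{cokernel square} is a square in $\ck_\cm$ whose comparison is in $\cm$. Except in Section \ref{sec:converse}, the symbol $\nf$ denotes the class of cokernel squares.
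\end{defi}

\begin{lemma}\label{basic}
Cokernel squares satisfy invariance, transitivity and existence, and every $\cm$-effective square is a cokernel square. If $A \nf_M^N B$ and $M \to A$ factors in $\ck_\cm$ as $M \to A' \to A$, then $A' \nf_M^N B$.
\end{lemma}
\begin{proof}
For $N \to N'$ in $\cm$, the morphism $N \sqcup_B N \to N' \sqcup_B N'$ is in $\cm$ by Remark \ref{elementary}(1). So invariance follows from closure under composition and coherence. In the same way $A' \sqcup_M A' \to A \sqcup_M A$ is in $\cm$, which gives the last assertion. Transitivity holds because $Q$ is a functor.

The comparison of a pushout square is the coprojection
\[
A \sqcup_M A \to (A \sqcup_M A) \sqcup_M B,
\]
which is in $\cm$ by (A2). This gives existence. By invariance, it also shows that $\cm$-effective squares are cokernel squares.
\end{proof}

In particular, identity morphisms of $(\ck_\cm)^2$ are cokernel squares and the category $(\ck_\cm)_{\nf}$ is defined.

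\begin{propo}\label{union-accessibility}
If $\ck$ is locally presentable and $\cm$ is continuous and accessible, then cokernel squares satisfy union and accessibility.
\end{propo}
\begin{proof}
The category $(\ck_\cm)^2$ is accessible, and by continuity it has directed colimits that are computed as in $\ck^2$. Since $Q$ preserves colimits, its restriction $(\ck_\cm)^2 \to \ck$ preserves directed colimits.

Let $(f_i)$ be a directed diagram in $(\ck_\cm)_{\nf}$ with colimit $f$ in $(\ck_\cm)^2$. Then $(Qf_i)$ is a directed diagram in $\ck_\cm$ with colimit $Qf$. By continuity each $Qf_i \to Qf$ is in $\cm$. If $(f_i \to g)$ is a cocone of cokernel squares, then each $Qf_i \to Qg$ is in $\cm$, so $Qf \to Qg$ is in $\cm$ as well. Thus $f$ is the colimit in $(\ck_\cm)_{\nf}$, which proves union.

Because $\cm$ contains the isomorphisms, $(\ck_\cm)_{\nf}$ is equivalent to the pseudopullback of
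\[
(\ck_\cm)^2 \xrightarrow{\ Q\ } \ck \longleftarrow \ck_\cm .
\]
Both functors are accessible, so Fact \ref{accessible-facts}(2) applies.
\end{proof}

\begin{defi}\label{cokernel-cubic}
A \emph{cokernel horn} is a horn in $\ck_\cm$ with $A \nf_M^{N_1} B$, $A \nf_M^{N_2} C$ and $B \nf_M^{N_3} C$. A class of monomorphisms is \emph{cokernel cubic} if it is coherently amalgamable and, for every cokernel horn with colimit $N$, the three coprojections $N_i \to N$ are in $\cm$.
\end{defi}

Symmetry and $3$-amalgamation will both be obtained by recognising a cokernel pair as the colimit of a suitable horn.

\begin{lemma}\label{symmetry}
If $\cm$ is cokernel cubic, then cokernel squares satisfy symmetry and monotonicity.
\end{lemma}
\begin{proof}
Suppose that $A \nf_M^N B$. Take the horn with vertices $A,B,B$ whose first two faces are the given square and whose third face is the pushout $B \sqcup_M B$. This is a cokernel horn. A cocone on it is a pair of morphisms out of $N$ that agree on $A$, so its colimit is $N \sqcup_A N$. The coprojection of the third face is the comparison $B \sqcup_M B \to N \sqcup_A N$ of the transpose. Hence $B \nf_M^N A$. Monotonicity now follows from the last assertion of Lemma \ref{basic}.
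\end{proof}

\begin{lemma}\label{doubling}
If $\cm$ is cokernel cubic and $A \nf_M^N B$, then
\[
(M;\, A \sqcup_M A,\, B;\, N \sqcup_B N)
\]
is a cokernel square.
\end{lemma}
\begin{proof}
The square lies in $\ck_\cm$ because $A \nf_M^N B$. By symmetry it suffices to show that the comparison
\[
B \sqcup_M B \to G := (N \sqcup_B N) \sqcup_{A \sqcup_M A} (N \sqcup_B N)
\]
of its transpose is in $\cm$. The object $G$ is the colimit of the following diagram of four copies of the given square.
\[
\xymatrix@=1.3pc{
N_{00} & A_0\ar[l]\ar[r] & N_{01}\\
B_0\ar[u]\ar[d] & M\ar[u]\ar[d]\ar[l]\ar[r] & B_1\ar[u]\ar[d]\\
N_{10} & A_1\ar[l]\ar[r] & N_{11}
}
\]
Consider the horn with vertices $A_1$, $N_{00}$, $B_1$ and faces
\begin{gather*}
(M;\, A_1, N_{00};\, N_{10} \sqcup_{B_0} N_{00}), \qquad (M;\, A_1, B_1;\, N_{11}),\\
(M;\, N_{00}, B_1;\, N_{00} \sqcup_{A_0} N_{01}).
\end{gather*}
The first face is the given square composed with a pushout square, so it is a cokernel square by transitivity. The second is the given square. The transpose of the third is $(M;B_1,A_0;N_{01})$ composed with a pushout square, so the third is a cokernel square by transitivity and symmetry.

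This horn has the same cocones as the displayed diagram, so its colimit is $G$. Hence $N_{00} \sqcup_{A_0} N_{01} \to G$ is in $\cm$. By symmetry, $B_0 \sqcup_M B_1 \to N_{00} \sqcup_{A_0} N_{01}$ is also in $\cm$. Their composite is the required morphism.
\end{proof}

\begin{propo}\label{three-amalgamation}
Let $\cm$ be cokernel cubic. In the cube formed by a cokernel horn and its colimit, all six faces and the diagonal square are cokernel squares.
\end{propo}
\begin{proof}
Let $N$ be the colimit. By Lemma \ref{doubling} there is a cokernel horn with vertices $A \sqcup_M A$, $B$, $C$ whose faces have the top objects
\[
N_1 \sqcup_B N_1, \qquad N_2 \sqcup_C N_2, \qquad N_3 .
\]
A cocone on it is a pair of cocones on the original horn that agree on $N_3$. So its colimit is $N \sqcup_{N_3} N$, and $N_1 \sqcup_B N_1 \to N \sqcup_{N_3} N$ is in $\cm$. This says that $N_1 \nf_B^N N_3$. By symmetry we may permute the vertices, which deals with the other two new faces. Finally, $A \nf_M^{N_1} B$ and $N_1 \nf_B^N N_3$ give $A \nf_M^N N_3$.
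\end{proof}

\begin{repeated}[Theorem \ref{construction}]
Let $\ck$ be a locally presentable category and let $\cm$ be a cokernel cubic, continuous and accessible class of monomorphisms. Then the cokernel squares form an NSOP$_1$-like independence relation on $\ck_\cm$.
\end{repeated}
\begin{proof}
The relation is basic by Lemmas \ref{basic} and \ref{symmetry}. The other properties are Propositions \ref{union-accessibility} and \ref{three-amalgamation}.
\end{proof}

\begin{exam}\label{feq}
Let $\ck$ be the category of two-sorted structures $(P,O)$ equipped with an equivalence relation $E_p$ on $O$ for each $p \in P$, with homomorphisms. It is locally finitely presentable, and the class $\cm$ of embeddings is continuous and accessible. Colimits are computed on underlying sets, with each $E_p$ generated by the given relations. In particular $\cm$ is squared.

The comparison of $(M;A,B;N)$ is injective exactly when $A \cap B = M$. Assume this. A parameter of $A$ outside $M$ relates no elements from different copies, on either side of the comparison. For a parameter $p$ of $M$, the two copies of an $E_p$-class of $A$ are merged in $A \sqcup_M A$ when the class meets $M$. They are merged in $N \sqcup_B N$ when the corresponding class of $N$ meets $B$. So the cokernel squares are those for which $A \cap B = M$ and, for each parameter $p$ of $M$, every $E_p$-class of $N$ that meets both $A$ and $B$ meets $M$.

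The colimit of a horn of pullback squares of injections of sets is a union in which the three faces embed. Given a cokernel horn, this applies to the underlying sets, and to the sets of $E_p$-classes for each parameter $p$ of $M$. Any other parameter lies in at most two of the $N_i$, and then its relation is given on one of them or by a pushout of embeddings. So $\cm$ is cokernel cubic and Theorem \ref{construction} applies.

Let $N$ have one parameter $p$ and two $E_p$-equivalent points $a$ and $d$. The square $(\{p\};\{p,a\},\{p,d\};N)$ is a pullback but not a cokernel square. The square $(\emptyset;\{a\},\{p,d\};N)$ is a cokernel square that is not $\cm$-effective, and base monotonicity fails for it over $\{p\}$. This reflects the fact that the generic theory of parametrised equivalence relations is NSOP$_1$ and not simple \cite{CR}.
\end{exam}

\section{The converse}\label{sec:converse}
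In this section, up to the proof of Theorem \ref{characterisation}, $\ck$ is locally presentable, $\cm$ is a left-cancellable class of monomorphisms, and $\nf$ is an arbitrary basic independence relation on $\ck_\cm$ that satisfies accessibility and union.

\begin{lemma}\label{necessary}
The class $\cm$ is coherently amalgamable, continuous and accessible.
\end{lemma}
\begin{proof}
Conditions (A1) and (A2) follow from existence and Remark \ref{elementary}(2).

Let $(K_i)$ be a directed diagram in $\ck_\cm$. The identities of the $K_i$ form a directed diagram in $(\ck_\cm)_{\nf}$, so by union they have a colimit in $(\ck_\cm)^2$. The codomain functor is a left adjoint, so $(K_i)$ has a colimit $L$ in $\ck_\cm$. Let $K$ be its colimit in $\ck$ and let $u \colon K \to L$ be the induced morphism. The coprojections $K_i \to K$ are in $\cm$ by left-cancellability, so they induce $v \colon L \to K$ in $\cm$, and $vu$ is the identity. Being a monomorphism and a split epimorphism, $v$ is invertible. Thus $\cm$ is continuous.

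The domain and codomain functors $(\ck_\cm)_{\nf} \to \ck$ therefore preserve directed colimits. The inverter of the canonical transformation between them is the full subcategory of isomorphisms, which is equivalent to $\ck_\cm$. So $\cm$ is accessible by Fact \ref{accessible-facts}(2); compare \cite[Lemma 3.27]{LRV}.
\end{proof}

The next lemma is a version of the local character argument that is familiar from canonicity proofs \cite{KP, K1}. Fix a span $A \leftarrow M \to B$ in $\ck_\cm$. Choose an uncountable regular cardinal $\kappa$ as in Fact \ref{accessible-facts}(1) for the domain functor $(\ck_\cm)_{\nf} \to \ck_\cm$, such that $M$, $A$ and $B$ are $\kappa$-presentable in $\ck$.

\begin{lemma}\label{chain}
Let $(X_\alpha)_{\alpha < \kappa}$ be a continuous chain of $\kappa$-presentable objects of $\ck_\cm$, with $X_0 = M$ and colimit $X$. Suppose that each $X_{\alpha+1}$ contains a copy $A_\alpha$ of $A$ over $M$ with $A_\alpha \nf_M^{X_{\alpha+1}} X_\alpha$. Then for every square $(M;X,B;L)$ in $\ck_\cm$ there is $\alpha < \kappa$ with $A_\alpha \nf_M^L B$.
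\end{lemma}
\begin{proof}
Write $X \to L$ as a $\kappa$-directed colimit in $(\ck_\cm)_{\nf}$ of $\kappa$-presentable objects $Z_j \to Y_j$. By union, $X$ and $L$ are the colimits of the $Z_j$ and of the $Y_j$. By the choice of $\kappa$, each $Z_j$ is $\kappa$-presentable in $\ck_\cm$. So we can choose $j_0 \leq j_1 \leq \dots$ and $\alpha_0 < \alpha_1 < \dots$ such that, as subobjects of $L$ in $\ck_\cm$,
\[
B \leq Y_{j_0} \quad\text{and}\quad Z_{j_n} \leq X_{\alpha_n} \leq Z_{j_{n+1}} \text{ for all } n < \omega .
\]
Put $\alpha = \sup_n \alpha_n < \kappa$ and let $Y$ be the colimit of the $Y_{j_n}$. The colimit of the $Z_{j_n}$ is $X_\alpha$, so union gives $Y \nf_{X_\alpha}^L X$. By monotonicity and symmetry, $X_{\alpha+1} \nf_{X_\alpha}^L Y$. Transitivity then gives $A_\alpha \nf_M^L Y$, and monotonicity gives $A_\alpha \nf_M^L B$.
\end{proof}

\begin{lemma}\label{pushouts-independent}
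Pushout squares of spans in $\cm$ are independent.
\end{lemma}
\begin{proof}
Given $A \leftarrow M \to B$, we build a chain as in Lemma \ref{chain}. At a successor stage, complete $A \leftarrow M \to X_\alpha$ to an independent square. Since $\ck_\cm$ is $\kappa$-accessible, the top object has a $\kappa$-presentable subobject $X_{\alpha+1}$ containing $A$ and $X_\alpha$. The smaller square is independent by invariance. At limit stages take colimits, which are $\kappa$-presentable by Fact \ref{accessible-facts}(3).

Let $L = X \sqcup_M B$. Then $A_\alpha \nf_M^L B$ for some $\alpha$. The morphism $A_\alpha \sqcup_M B \to L$ is in $\cm$, so the pushout square is independent by invariance.
\end{proof}

\begin{defi}\label{split}
A square $(M;A,B;N)$ in $\ck_\cm$ is \emph{split} if it is a split monomorphism from $M \to A$ to $B \to N$ in $\ck^2$. The retractions $B \to M$ and $N \to A$ need not be in $\cm$.
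\end{defi}

\begin{lemma}\label{split-independent}
Split squares are independent.
\end{lemma}
\begin{proof}
Let $(M;A,B;N)$ be split. For $\alpha \leq \kappa$ let $X_\alpha$ be the wide pushout of $\alpha$ copies of $M \to A$, with $X_0 = M$. By (A2) and continuity this is a continuous chain in $\ck_\cm$. For $\alpha < \kappa$ the object $X_\alpha$ is $\kappa$-presentable in $\ck$, hence in $\ck_\cm$. As $X_{\alpha+1} = A \sqcup_M X_\alpha$, Lemma \ref{pushouts-independent} shows that the chain is as in Lemma \ref{chain}.

Let $L$ be the wide pushout of $\kappa$ copies of $B \to N$. Forming this wide pushout is a functor on $\ck^2$, so the induced morphism $X_\kappa \to L$ is a split monomorphism. So is each coprojection $N \to L$. All of these are therefore in $\cm$. Lemma \ref{chain} gives $A_\alpha \nf_M^L B$ for some $\alpha$. This square is the given one followed by the $\alpha$-th coprojection $N \to L$, so $A \nf_M^N B$ by invariance.
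\end{proof}

The following step explains why two copies suffice. Every cokernel square gives rise to a split square over a larger base.

\begin{propo}\label{cokernel-independent}
Cokernel squares are independent.
\end{propo}
\begin{proof}
Let $(M;A,B;N)$ be a cokernel square. Write $A_0,A_1$ and $N_0,N_1$ for the copies of $A$ and $N$ in the cokernel pairs, and put $L = N_0 \sqcup_B N_1$. The square
\[
\xymatrix@=1.4pc{
N_0 \ar[r] & L \\
A_0 \ar[u]\ar[r] & A_0 \sqcup_M A_1 \ar[u]
}
\]
lies in $\ck_\cm$, since its right side is the comparison. The two codiagonals split it. By Lemma \ref{split-independent} and symmetry, $(A_0 \sqcup_M A_1) \nf_{A_0}^L N_0$. The pushout square $(M;A_1,A_0;A_0 \sqcup_M A_1)$ is independent too, so transitivity gives $A_1 \nf_M^L N_0$. By monotonicity $A_1 \nf_M^L B$, and by invariance along $N_1 \to L$ we get $A \nf_M^N B$.
\end{proof}

\begin{repeated}[Theorem \ref{characterisation}]
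Let $\ck$ be a locally presentable category and let $\cm$ be a left-cancellable class of monomorphisms. Then $\ck_\cm$ has an NSOP$_1$-like independence relation if and only if $\cm$ is cokernel cubic, continuous and accessible. In that case the relation consists of the cokernel squares.
\end{repeated}
\begin{proof}
Sufficiency is Theorem \ref{construction}. Conversely, let $\nf$ be NSOP$_1$-like. By Lemma \ref{necessary}, $\cm$ is coherently amalgamable, continuous and accessible. Every horn with independent faces has a cocone in $\ck_\cm$, so by Remark \ref{elementary}(2) the coprojections to its colimit are in $\cm$. By Proposition \ref{cokernel-independent} this applies to all cokernel horns. Hence $\cm$ is cokernel cubic.

It remains to show that $A \nf_M^N B$ makes $(M;A,B;N)$ a cokernel square. Take the horn with vertices $B,A,A$ whose first two faces are $(M;B,A;N)$ and whose third face is the pushout $A \sqcup_M A$. Its faces are independent by symmetry and Lemma \ref{pushouts-independent}. Its colimit is $N \sqcup_B N$, and the coprojection of the third face is the comparison. So the comparison is in $\cm$.
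\end{proof}

\begin{rem}
The proof uses only that independent horns have cocones. So for left-cancellable $\cm$, the condition on the diagonal square in $3$-amalgamation is redundant for \emph{every} basic relation on $\ck_\cm$ that satisfies accessibility and union.
\end{rem}

\begin{exam}
Take posets with embeddings, and let $N = \{b < a < b'\}$, $A = \{a\}$, $B = \{b,b'\}$ and $M = \emptyset$. The two copies of $a$ are incomparable in $N \sqcup_B N$, so $(M;A,B;N)$ is a cokernel square. Its transpose is not, because in $N \sqcup_A N$ the first copy of $b$ lies below the second copy of $b'$. Hence there is no NSOP$_1$-like independence relation at all. In \cite[Examples 3.19]{KR} it is shown that the pullback squares are not one.
\end{exam}

\begin{exam}\label{not-cancellable}
Theorem \ref{characterisation} fails for coherently amalgamable, continuous and accessible classes in general, even in a locally finitely presentable category. Let $\ck$ be the category of sets with a binary relation $S$ and a ternary relation $U$. Call a pair $(x,z)$ \emph{linked} if there is a witness $y$ with $S(x,y)$, $S(y,z)$ and not $U(x,y,z)$. Let $\cm$ consist of the embeddings that reflect linked pairs.

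This class is coherent and continuous. It is accessible because, by repeatedly adding witnesses, every countable subset can be enlarged to a countable $\cm$-subobject. The pushout of $A \leftarrow M \to B$ in $\cm$ is the union, with no further relations. If a pair from $A$ has a witness in $B \setminus M$, then the pair lies in $M$ and is linked in $B$, hence in $M$, hence in $A$. So (A2) holds.

Declare $(M;A,B;N)$ independent if $A \cap B = M$. Pushouts give existence. This relation is the lift of the stable independence relation on sets along the forgetful functor, which preserves directed colimits. So it is basic and satisfies union and accessibility \cite[Proposition 3.3 and Theorem 3.4]{KR1}. Given an independent horn, let $N$ be the union of the $N_i$, with $N_1 \cap N_2 = A$, $N_1 \cap N_3 = B$ and $N_2 \cap N_3 = C$. Give it the relations of the $N_i$, and add to $U$ every triple that is not contained in a single $N_i$. A pair linked in $N$ is then linked in some $N_j$. If the pair also lies in another $N_i$, then it is linked in the $\cm$-subobject $N_i \cap N_j$ of $N_j$, and so in $N_i$. Thus each $N_i \to N$ is in $\cm$, and $A \cap N_3 = M$. The relation is therefore NSOP$_1$-like.

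However, $\cm$ is not cokernel cubic. Take $M = \emptyset$, vertices $\{a\},\{b\},\{c\}$ and two-element faces whose only relations are $S(b,a)$ in $N_1$ and $S(a,c)$ in $N_2$. This is a cokernel horn, as the cokernel pairs involved contain no $S$-path of length two. The pair $(b,c)$ is linked in the colimit but not in $N_3$.
\end{exam}

\section{Pullback squares}
We first answer \cite[Question 3.10]{KR}.

\begin{propo}\label{diagonal}
Let $\cm$ be a squared class of monomorphisms in a category with pullbacks and finite colimits. Suppose that, for each horn of pullback squares in $\ck_\cm$ with colimit $N$, the coprojections $N_i \to N$ are in $\cm$. Then the cokernel squares are exactly the pullback squares in $\ck_\cm$, and $\cm$ is both cokernel cubic and cubic.
\end{propo}
\begin{proof}
Let $(M;A,B;N)$ be a cokernel square, and let $x \colon X \to A$ and $y \colon X \to B$ agree in $N$. The two composites $X \to A \rightrightarrows A \sqcup_M A$ become equal in $N \sqcup_B N$. They are thus equal, as the comparison is a monomorphism. By (A4), $x$ factors uniquely through $M$. The same factorisation works for $y$, as $B \to N$ is a monomorphism. So the square is a pullback.

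Conversely, let $(M;A,B;N)$ be a pullback. Take the horn with vertices $B,A,A$ and top objects $N$, $N$ and $A \sqcup_M A$. By (A4) all its faces are pullbacks. Its colimit is $N \sqcup_B N$, so the comparison is in $\cm$ by assumption.

The two classes of squares thus coincide, and the assumption says that $\cm$ is cokernel cubic. By Proposition \ref{three-amalgamation} the diagonal squares are cokernel squares, hence pullbacks.
\end{proof}

Next we show that the hypotheses of \cite[Theorem 1.1]{KR} leave no choice for $\cm$.

\begin{propo}\label{regular}
Let $\cm$ be a continuous and accessible class of monomorphisms in a locally presentable category, satisfying \emph{(A1)} and \emph{(A3)}. Then $\cm$ contains all regular monomorphisms. If $\cm$ is squared, then it is the class of regular monomorphisms and it is left-cancellable.
\end{propo}
\begin{proof}
First let $f \colon X \to P$ be a split monomorphism with retraction $r$. Choose $\kappa$ as in Fact \ref{accessible-facts}(1) for the inclusion $\ck_\cm \to \ck$, such that $X$ and $P$ are $\kappa$-presentable in $\ck$. For $I \subseteq \kappa$ let $P_I$ be the wide pushout of copies of $f$ indexed by $I$, with $P_\emptyset = X$. Put $L = P_\kappa$. Applying $r$ to the copies outside $I$ defines a retraction of $P_I \to L$, so $P_I$ is a subobject of $L$ in $\ck$. This retraction maps $P_{I'}$ into $P_{I \cap I'}$. Hence a morphism to $L$ that factors through both $P_I$ and $P_{I'}$ factors through $P_{I \cap I'}$.

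Let $J$ be $\emptyset$ or $\{0\}$. We claim that $P_J \to L$ is in $\cm$. The object $L$ is a $\kappa$-directed colimit in $\ck_\cm$, and so in $\ck$, of objects that are $\kappa$-presentable in $\ck$. So $P_J \to L$ factors through some $s \colon S \to L$ in $\cm$ with $S$ $\kappa$-presentable in $\ck$. In turn, $s$ factors through $P_I$ for some $I \supseteq J$ with $|I| < \kappa$. Choose a permutation $\sigma$ of $\kappa$ that fixes $J$ and satisfies $\sigma(I) \cap I = J$. It induces an automorphism $\sigma$ of $L$ fixing $P_J$. By (A3), the intersection $T \to L$ of $s$ and $\sigma s$ is in $\cm$. It contains $P_J$, and it is contained in both $P_I$ and $P_{\sigma(I)}$. So $T = P_J$, which proves the claim.

Thus $P \to L$ and its composite with $f$ are in $\cm$, and $f \in \cm$ by (A1).

The two coprojections of a cokernel pair have a common retraction. They are therefore in $\cm$, and their pullback is their equaliser. So (A3) puts every regular monomorphism in $\cm$. If $\cm$ is squared, then (A4) shows that each member of $\cm$ is the equaliser of its cokernel pair. In that case regular monomorphisms are closed under composition, so they coincide with the strong monomorphisms (\cite{Ke}, see \cite[Fact 4.2]{KR}). Strong monomorphisms are left-cancellable.
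\end{proof}

\begin{repeated}[Theorem \ref{pullbacks}]
Let $\ck$ be a locally presentable category and let $\cm$ be a squared, continuous and accessible class of monomorphisms. Then $\cm$ is the class of all regular monomorphisms, and the following are equivalent:
\begin{enumerate}
\item the pullback squares form an NSOP$_1$-like independence relation on $\ck_\cm$,
\item $\cm$ is cubic,
\item every horn of pullback squares has a cocone in $\ck_\cm$.
\end{enumerate}
\end{repeated}
\begin{proof}
By Proposition \ref{regular}, $\cm$ is the class of regular monomorphisms and is left-cancellable. The implication (1) $\Rightarrow$ (3) is part of $3$-amalgamation. The implication (3) $\Rightarrow$ (2) follows from Remark \ref{elementary}(2) and Proposition \ref{diagonal}. Finally, (2) $\Rightarrow$ (1) follows from Proposition \ref{diagonal} and Theorem \ref{construction}.
\end{proof}

\begin{rem}
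In \cite[Remark 3.15]{KR} finite presentability is traded for the assumption that pullbacks commute with directed colimits of morphisms from $\cm$. We need neither, because in a cubic class being a pullback is a condition on colimits. Combining Theorem \ref{pullbacks} with \cite[Propositions 4.4 and 4.8]{KR} shows that \cite[Theorem 1.2]{KR}, on simple independence, also holds in every locally presentable category.
\end{rem}

\begin{question}\label{multi}
In a locally multipresentable category the colimit of a horn is replaced by a multicolimit. Is the condition on the diagonal square also redundant for the multicubic classes of \cite[Section 5]{KR}?
\end{question}

\section{Simple and stable independence}
In this section $\cm$ is a left-cancellable class of monomorphisms in a locally presentable category $\ck$, and $\nf$ again denotes the cokernel squares. We begin with a criterion for base monotonicity. Unlike \cite[Proposition 4.8]{KR}, it needs no factorisation system.

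\begin{propo}\label{base-monotonicity}
Let $\cm$ be cokernel cubic. Cokernel squares satisfy base monotonicity if and only if, whenever $A \nf_M^N D$ and $M \to D$ factors in $\ck_\cm$ as $M \to B \to D$, the induced morphism
\[
h \colon D \sqcup_B D \to N \sqcup_P N, \qquad \text{where } P = A \sqcup_M B,
\]
is in $\cm$. This holds in particular if $\cm$ is closed under pushouts.
\end{propo}
\begin{proof}
Suppose that $A'$ and $N'$ witness base monotonicity. By symmetry, $D \sqcup_B D \to N' \sqcup_{A'} N'$ is in $\cm$. It factors through $h$, because $P \to N'$ factors through $A'$. So $h \in \cm$.

Conversely, suppose that $h \in \cm$. Put $N' = N \sqcup_P N$, whose coprojections are split monomorphisms and so are in $\cm$. Map $N$ to $N'$ by the first coprojection. Let $A'$ be the second copy of $N$, with the given morphisms from $A$ and $B$. Everything commutes, since the two coprojections agree on $P$. The object $N' \sqcup_{A'} N'$ is the wide pushout of three copies of $P \to N$. The comparison of $(B;D,A';N')$ is $h$ followed by the inclusion of two of these copies, which is a split monomorphism. So $D \nf_B^{N'} A'$, and symmetry finishes the argument.

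For the last assertion, $D \sqcup_M D \to N \sqcup_A N$ is in $\cm$ by symmetry, and $h$ is its pushout along $D \sqcup_M D \to D \sqcup_B D$.
\end{proof}

\begin{propo}\label{symmetric-cubic}
If $\cm$ is closed under pushouts and the class of cokernel squares is symmetric, then $\cm$ is cokernel cubic.
\end{propo}
\begin{proof}
Take a cokernel horn and put $G = N_1 \sqcup_A N_2$. The colimit of the horn is the pushout of the induced morphism $g \colon B \sqcup_M C \to G$ along $B \sqcup_M C \to N_3$. We show that $g \in \cm$. Then the coprojection of $N_3$ is in $\cm$, and the other two follow by permuting the vertices.

Let $G_n$ be the wide pushout of $n$ copies of $g$. The inclusions between these objects are split monomorphisms, so they are in $\cm$. Interchanging colimits gives
\[
G_2 = (N_1 \sqcup_B N_1) \sqcup_{A \sqcup_M A} (N_2 \sqcup_C N_2).
\]
Both morphisms out of $A \sqcup_M A$ here are comparisons of cokernel squares, so $A \sqcup_M A \to G_2$ is in $\cm$.

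Consider the square $(M;A,G;G_2)$ in which $G$ is the first copy and $A$ lies in the second copy. It is in $\ck_\cm$. We have $G_2 \sqcup_G G_2 = G_3$, and the comparison is $A \sqcup_M A \to G_2$ followed by the inclusion of the last two copies into $G_3$. So this is a cokernel square. By symmetry, $G \sqcup_M G \to G_2 \sqcup_A G_2$ is in $\cm$. Remark \ref{elementary}(1) then shows that the composite
\[
B \sqcup_M C \to G \sqcup_M G \to G_2 \sqcup_A G_2
\]
is in $\cm$, where $B$ goes to the left summand and $C$ to the right one.

This composite factors through $g$. Indeed, send $N_1$ into the second copy of $G$ in the left $G_2$, and send $N_2$ into the second copy of $G$ in the right $G_2$. These morphisms agree on $A$, so they define a morphism out of $G$. It has the required restrictions to $B$ and $C$, because the two copies of $G$ in $G_2$ agree on $B$ and on $C$. By left-cancellability, $g \in \cm$.
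\end{proof}

\begin{repeated}[Theorem \ref{simple}]
Let $\ck$ be a locally presentable category and let $\cm$ be a left-cancellable, continuous and accessible class of monomorphisms that is closed under pushouts. The following are equivalent:
\begin{enumerate}
\item $\ck_\cm$ has an NSOP$_1$-like independence relation,
\item $\ck_\cm$ has a simple independence relation,
\item the class of cokernel squares is symmetric.
\end{enumerate}
\end{repeated}
\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial, and (1) $\Rightarrow$ (3) follows from Theorem \ref{characterisation}. For (3) $\Rightarrow$ (2), apply Proposition \ref{symmetric-cubic}, Theorem \ref{construction} and Proposition \ref{base-monotonicity}.
\end{proof}

\begin{exam}
Closure under pushouts is needed for (1) $\Rightarrow$ (2), by Example \ref{feq} and Theorem \ref{characterisation}. It is also needed for (3) $\Rightarrow$ (1). Consider graphs with a unary predicate $U$ that holds of $x$ whenever there are edges $xy$, $yz$ and $zx$, and let $\cm$ be the embeddings. A pushout of embeddings is a union without new edges, and it has no new triangles. It follows that the cokernel squares are those with $A \cap B = M$, a symmetric condition. But the horn over $\emptyset$ whose faces are three single edges, with $U$ empty, has no cocone in $\ck_\cm$.
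\end{exam}

\begin{propo}\label{stable}
Let $\cm$ be coherently amalgamable, continuous and accessible. Then $\ck_\cm$ has a stable independence relation if and only if every cokernel square is $\cm$-effective.
\end{propo}
\begin{proof}
The $\cm$-effective squares have all the properties of a stable independence relation, except possibly union and accessibility \cite[Proposition 3.5]{KR}. If every cokernel square is $\cm$-effective, then the two classes agree by Lemma \ref{basic}, and Proposition \ref{union-accessibility} supplies these two properties.

Conversely, a stable independence relation consists of the cokernel squares, by Theorem \ref{characterisation}. Apply uniqueness to a cokernel square $(M;A,B;N)$ and the pushout square of its span. We get $N \to N'$ such that $A \sqcup_M B \to N \to N'$ is in $\cm$. So the square is $\cm$-effective.
\end{proof}

A regular category is \emph{Mal'tsev} if $RS = SR$ for all equivalence relations $R,S$ on a common object, and \emph{Goursat} if $RSR = SRS$ for all such $R,S$ \cite{CKP}. We write $\Eq(f)$ for the kernel pair of $f$.

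\begin{fact}\label{permutability}
In a regular category $\cc$, consider the commuting squares of regular epimorphisms
\[
\xymatrix@=1.5pc{ N \ar[r]^{u} \ar[d]_{f} & A \ar[d]^{g} \\ B \ar[r]_{v} & M }
\]
in which $f$ and $g$ have sections $i$ and $j$ with $ui = jv$.
\begin{enumerate}
\item \emph{\cite{GR}} $\cc$ is Goursat if and only if $\Eq(f) \to \Eq(g)$ is a regular epimorphism for each such square.
\item \emph{\cite{Bo}, \cite[Proposition 3.4]{GR1}} $\cc$ is Mal'tsev if and only if $N \to A \times_M B$ is a regular epimorphism for each such square.
\end{enumerate}
\end{fact}

\begin{repeated}[Corollary \ref{goursat}]
Let $\ck$ be a coregular locally presentable category whose class $\cm$ of regular monomorphisms is continuous (as it is when $\ck$ is locally finitely presentable).
\begin{enumerate}
\item $\ck_\cm$ has a simple, equivalently an NSOP$_1$-like, independence relation if and only if $\ck^\op$ is a Goursat category.
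\item $\ck_\cm$ has a stable independence relation if and only if $\ck^\op$ is a Mal'tsev category.
\end{enumerate}
\end{repeated}
\begin{proof}
By coregularity, $\cm$ is closed under composition and pushouts, is left-cancellable, and forms a factorisation system with the epimorphisms. It is accessible by \cite[Proposition 4.4]{KR}. For continuity in the finitely presentable case see \cite[Remark 3.16]{KR}. So Theorem \ref{simple} and Proposition \ref{stable} apply.

The squares in Fact \ref{permutability}, for $\cc = \ck^\op$, are the duals of the transposes of split squares (Definition \ref{split}). A split square is a cokernel square, because its comparison is a split monomorphism. So if cokernel squares are symmetric, then $\ck^\op$ is Goursat by Fact \ref{permutability}(1). If they are all $\cm$-effective, then $\ck^\op$ is Mal'tsev by Fact \ref{permutability}(2).

For the other directions, take any square in $\ck_\cm$ and view it in $\ck^\op$ as a square of regular epimorphisms, labelled as in Fact \ref{permutability}. In the calculus of relations, put
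\[
R = f^\circ f, \qquad S = u^\circ u, \qquad T = u^\circ g^\circ g u = u^\circ g^\circ v f .
\]
Thus $T$ is the kernel pair of the diagonal. We have a cokernel square exactly when the image $u R u^\circ$ of $\Eq(f)$ is $g^\circ g$. As $uu^\circ = 1$, this is equivalent to $SRS = T$. Likewise the transpose is a cokernel square exactly when $RSR = T$. So if $\ck^\op$ is Goursat, the class of cokernel squares is symmetric.

If $\ck^\op$ is Mal'tsev, a cokernel square satisfies $T = SRS = SR$, that is, $u^\circ g^\circ v f = u^\circ u f^\circ f$. Composing with $u$ on the left and with $f^\circ$ on the right gives $g^\circ v = u f^\circ$. The left side is the pullback $A \times_M B$ and the right side is the image of $N$ in it. Hence $N \to A \times_M B$ is a regular epimorphism in $\ck^\op$, which means that the square is $\cm$-effective.
\end{proof}

\end{document}
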